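# Soft Photons in $W^+W^-$ Production Through Threshold, to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

The known pattern of soft photons in $e^+e^-\to W^+W^-\to4f$ is a lowest-order result which holds only many widths above threshold. We derive the inclusive distribution of any number of photons below, at and above threshold, at leading power in $\Gamma_W/M_W$, with soft photons and Coulomb exchange summed to all orders. It is given in closed form by the width and the line shape. Near threshold the usual profile function splits into three. Two depend on the beam energy, while the interference between the two decays keeps exactly the factor $\Gamma_W^2/(\Gamma_W^2+\omega^2)$. We construct a moment of the photon yield which isolates this term in every decay channel, with spin correlations included and without jet charge tagging.

## 1 Radiation Pattern Through Threshold

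A photon of energy $\omega$ takes a time of order $1/\omega$ to form. When this is comparable with the $W$ lifetime, the emissions at the production and at the two decays of a $W$ pair interfere. Dokshitzer, Khoze, Orr and Stirling [1,2], building on [3], showed that for slow $W$'s of mass $M$ and width $\Gamma$ every interference term carries the profile function

$$\chi(\omega)=\frac{\Gamma^2}{\Gamma^2+\omega^2},\tag{1}$$

and they proposed using this to measure $\Gamma$. Their result is of first order in $\alpha$. It also requires $\omega\sim\Gamma\ll E$, where $E=\sqrt s-2M$.

Chapovsky, Khoze and Stirling [4] later identified two obstacles to the proposal. The pole expansion behind it fails for $E\sim\Gamma$, and spin correlations spoil the observables meant to isolate the interference. In this Letter we remove both obstacles, at leading power in $\Gamma/M$.

Several related results are known. The *total* cross section at threshold is given by a Coulomb Green function [5,6], and the interference between stages cancels in it [7]. The tree-level $4f\gamma$ cross section is available numerically [8]. Multiple emission from charged resonances has been resummed at amplitude level in the pole expansion [9]. Such resummation has recently been automated [10], although without exponentiating the virtual interference for charged resonances. Here we carry out the sum over unobserved photons and the integration over the $W$ virtualities analytically, including the threshold region and the Coulomb interaction.

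We work at leading power in $\Gamma/M$ and $\omega/M$, with the standard rules [6,11]:

- Production and decay are local vertices, and short-distance corrections go into an overall amplitude $h$.
- Soft photons couple to the charged particles through eikonal currents.
- For $|E|\ll M$ the pair is produced in an S wave at zero separation, in a state we call $|o\rangle$. It evolves with $H-i\Gamma$, where $H={\bf p}^2/M-\alpha/\rho$ and $\rho$ is the separation. The soft field acting on the $W$'s is evaluated at the origin.

Light-fermion loops, recoil against hard photons and QCD interconnection are omitted. "All orders" refers to the soft-photon and Coulomb couplings within these rules.

Label the production, the $W^-$ decay and the $W^+$ decay by $r=0,1,2$. For a photon of momentum $k$ define

$${\bf b}_r(k)=\sum_{a\in r}\eta_aQ_a\,\frac{{\bf v}_{a\perp}}{1-\hat{\bf k}\cdot{\bf v}_a},\qquad d\mu=\frac{\alpha}{4\pi^2}\frac{d\omega}{\omega}\,d\Omega .\tag{2}$$

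The sum runs over the particles entering ($\eta_a=-1$) and leaving ($\eta_a=+1$) stage $r$, with charges $Q_a$ and velocities ${\bf v}_a$ in the centre-of-mass frame. The symbol $\perp$ means transverse to $\hat{\bf k}$.

Fix the production and decay angles and integrate over the $W$ virtualities. Let ${\cal N}_n\,d\mu_1\cdots d\mu_n$ be the mean number of ordered $n$-tuples of photons per event, with any number of further photons allowed. Our result is

$${\cal N}_n=\sum_{\{r_j\},\{r'_j\}}X\,\prod_{j=1}^n{\bf b}_{r_j}(k_j)\cdot{\bf b}_{r'_j}(k_j),\tag{3}$$

$$\boxed{\;X=\frac{\Gamma^2}{(\Gamma-i\Delta_1)(\Gamma-i\Delta_2)}\;\frac{g(E-\epsilon)-g^*(E-\epsilon')}{2i\,{\rm Im}\,g(E)}\;}\tag{4}$$

Photon $j$ is assigned to stage $r_j$ in the amplitude and to $r'_j$ in its conjugate. If $K_r$ and $K'_r$ are the total momenta so assigned to stage $r$, then

$$\epsilon=K_0^0,\qquad\epsilon'=K_0'^{\,0},\qquad\Delta_i=u_i\cdot(K_i-K'_i).$$

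The $u_i$ are the $W$ four-velocities, taken at rest for $|E|\ll M$. Finally,

$$g(E)=\int_0^\infty dy\,\varphi(y)\,G(E-y+i\Gamma),\qquad\varphi(y)\propto y^{\beta-1}e^{-y/\Lambda},\tag{5}$$

where $\varphi$ has unit integral, $\Lambda\gg\Gamma,\omega$ bounds the soft region, and $\beta=(2\alpha/\pi)[\ln(s/m_e^2)-1]$. The Coulomb Green function is [6]

$$G(z)=\langle o|\frac1{H-z}|o\rangle=-\frac{M^2}{4\pi}\left\{\sqrt{-\frac zM}+\alpha\left[\frac12\ln\Big(-\frac zM\Big)+\psi\Big(1-\frac{\alpha}{2\sqrt{-z/M}}\Big)\right]\right\},\tag{6}$$

with $\psi$ the digamma function. We have dropped a real constant, which cancels in (4).

The derivation uses one property of classical currents [12]. For fixed positions $x_r$ of the three vertices, the eikonal lines form a conserved c-number current $J$. The operator ${\cal S}=T\exp(-i\int J\cdot A)$, which contains all real and virtual soft photons, is then unitary. Moreover ${\cal S}|0\rangle$ is a coherent state, whose amplitude relative to the measure $d\mu$ is, up to a constant phase,

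$${\bf B}(k)=\sum_r{\bf b}_r(k)\,e^{ik\cdot x_r}.$$

Let $O_n$ be the normally ordered product of $n$ photon number densities, which counts $n$-tuples. Coherent states are eigenstates of the annihilation operators, so for any two sets of vertex positions

$$\langle0|{\cal S}'^\dagger O_n\,{\cal S}|0\rangle=\langle0|{\cal S}'^\dagger{\cal S}|0\rangle\,\prod_{j=1}^n{\bf B}'^*(k_j)\cdot{\bf B}(k_j).\tag{7}$$

We regulate the ultraviolet by smearing $J$ in space, so that each mode is multiplied by $e^{-\omega/2\Lambda}$. This preserves current conservation and locality in time, and is negligible for the observed photons. Self-energies are absorbed in the masses. An infrared cutoff is understood and will drop out.

We now treat two overlapping energy ranges. First let $E\gg\Gamma,\omega$. Each $W$ propagator is an integral over a proper time $\tau_i$, with $x_0=0$ and $x_i=u_i\tau_i$. The amplitude for a photon state $F$ is

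$${\cal M}_F=h\int_0^\infty d\tau_1d\tau_2\;e^{i(\delta_1+i\Gamma/2)\tau_1+i(\delta_2+i\Gamma/2)\tau_2}\,\langle F|{\cal S}|0\rangle ,\tag{8}$$

where $\delta_i=(m_i^2-M^2)/2M$ and $m_i$ is the mass of fermion pair $i$. The phase space is constant across the resonances, so each $\delta_i$ runs over the real line. Parseval's theorem then sets the $\tau_i$ equal in the amplitude and its conjugate. The overlap in (7) is unity, and

$${\cal N}_n=\Gamma^2\int_0^\infty d\tau_1d\tau_2\;e^{-\Gamma(\tau_1+\tau_2)}\prod_j|{\bf B}(k_j)|^2.\tag{9}$$

Thus the average over decay times, used semiclassically for one photon in [2], holds here to all orders. Each term in the product has the phase $e^{i\Delta_1\tau_1+i\Delta_2\tau_2}$, whose average is the first factor of (4). The second factor of (4) is $1+O(\omega/E)$ in this range, since $g$ varies on the scale $E$.

Now let $|E|\ll M$, with $E/\Gamma$ arbitrary. The two virtualities are no longer independent, and (9) fails. Put the first decay at time $0$ and the production at time $-t$. The decay times are $t_1=\max(\tau,0)$ and $t_2=\max(-\tau,0)$, where $\tau=t_1-t_2$. The fermion pairs have momenta $\pm{\bf p}$ and energies $M+E_i$, with $E_1+E_2=E-E_F$ and $E_F$ the energy of the photons. The pair propagates for a time $t$ and the surviving $W$ for a time $|\tau|$, so

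$${\cal M}_F=h\int_{-\infty}^\infty d\tau\,e^{i\nu\tau+(i\zeta-\Gamma/2)|\tau|}\int_0^\infty dt\,e^{i(E+i\Gamma)t}\,\langle{\bf p}|e^{-iHt}|o\rangle\,\langle F|{\cal S}(t,\tau)|0\rangle .\tag{10}$$

Here $\nu=(E_1-E_2)/2$ and $\zeta=(E-E_F-{\bf p}^2/M)/2$.

At fixed $F$ the phase space is $d^3p\,d\nu$. We include a weight $w(|{\bf p}|)\ge0$, to allow for a cut on the $W$ momentum. Since $\zeta$ does not depend on $\nu$, Parseval's theorem in $\nu$ sets $\tau$ equal in the amplitude and its conjugate, and $\zeta$ cancels. The sums over $F$ and ${\bf p}$ can then be done by completeness. With $\sigma$ the cross section,

$$\sigma{\cal N}_n\propto\int d\tau\,e^{-\Gamma|\tau|}\int_0^\infty dt\,dt'\,e^{iE(t-t')-\Gamma(t+t')}\,\langle o|e^{iHt'}w\,e^{-iHt}|o\rangle\,\langle0|{\cal S}^\dagger(t',\tau)\,O_n\,{\cal S}(t,\tau)|0\rangle .\tag{11}$$

The two production times remain different, so we need the overlap in (7). Between the production and the first decay the current vanishes, because the soft field sees a neutral pair at the origin. Time ordering therefore gives

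$${\cal S}(t,\tau)={\cal S}_{\rm dec}(\tau)\,{\cal S}_{\rm in}(t).$$

The unitary factor ${\cal S}_{\rm dec}(\tau)$ is the same on both sides of the overlap and cancels, together with all its Coulomb phases. By time translation, ${\cal S}_{\rm in}(t)|0\rangle=e^{-iH_\gamma t}{\cal S}_{\rm in}(0)|0\rangle$, where $H_\gamma$ is the free photon Hamiltonian. Using $(\alpha/4\pi^2)\int d\Omega\,{\bf b}_0^2=\beta$, we obtain

$$\begin{aligned}\langle0|{\cal S}^\dagger(t',\tau)\,{\cal S}(t,\tau)|0\rangle&=\exp\left[\beta\int_0^\infty\frac{d\omega}\omega\,e^{-\omega/\Lambda}\big(e^{-i\omega(t-t')}-1\big)\right]\\&=[1+i\Lambda(t-t')]^{-\beta}=\int_0^\infty dy\,\varphi(y)\,e^{-iy(t-t')}.\end{aligned}\tag{12}$$

Insert (7) and (12) into (11), with ${\bf B}={\bf b}_0e^{-i\omega t}+{\bf b}_1e^{i\omega t_1}+{\bf b}_2e^{i\omega t_2}$. A given assignment of the photons carries the phase

$$\exp(-i\epsilon t+i\epsilon't'+i\Delta_1t_1+i\Delta_2t_2).$$

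The $\tau$ integral is elementary, and the $t$ and $t'$ integrals give resolvents of $H$. Dividing by the case $n=0$, we find

$$X=\frac12\left[\frac\Gamma{\Gamma-i\Delta_1}+\frac\Gamma{\Gamma-i\Delta_2}\right]\frac{L(\epsilon,\epsilon')}{L(0,0)},\tag{13}$$

$$L(\epsilon,\epsilon')=\int dy\,\varphi(y)\,\langle o|\frac1{H-E+y+\epsilon'+i\Gamma}\;w\;\frac1{H-E+y+\epsilon-i\Gamma}|o\rangle .\tag{14}$$

This holds for any momentum cut and any potential in $H$. For $w=1$ the resolvent identity gives

$$L(\epsilon,\epsilon')=\frac{g(E-\epsilon)-g^*(E-\epsilon')}{i\,[2\Gamma+i(\epsilon-\epsilon')]},\qquad L(0,0)=\frac{{\rm Im}\,g(E)}\Gamma .\tag{15}$$

Since $\Delta_1+\Delta_2=\epsilon'-\epsilon$, the square bracket in (13) equals

$$\frac{\Gamma\,[2\Gamma+i(\epsilon-\epsilon')]}{(\Gamma-i\Delta_1)(\Gamma-i\Delta_2)}.$$

Its numerator cancels the denominator of (15), and (4) follows. The two energy ranges overlap for $\Gamma\ll E\ll M$, so (4) holds throughout.

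For $n=0$ we recover $\sigma\propto{\rm Im}\,g(E)$ and the cancellation theorem of [7]. Equation (4) extends that theorem to events with any number of *observed* photons. The only effect of the virtual and unobserved soft photons is the replacement $G\to g$.

As a check, consider the tree diagrams at threshold, with propagators $D(x)=(x-{\bf p}^2/2M+i\Gamma/2)^{-1}$. For each $W$ use

$$D(x+\Delta)D^*(x)=\frac{D^*(x)-D(x+\Delta)}{i(\Gamma-i\Delta)}.$$

In the integral $\int dE_1/2\pi$ the mixed terms $DD^*$ vanish, having both poles on one side of the contour. The other two give

$$\frac1{i(\Gamma-i\Delta_1)(\Gamma-i\Delta_2)}\left[\frac1{{\bf p}^2/M-E+\epsilon-i\Gamma}-\frac1{{\bf p}^2/M-E+\epsilon'+i\Gamma}\right].$$

Integrating over ${\bf p}$ and normalizing reproduces (4) with the free Green function.

## 2 Examples

We begin with one observed photon and $|E|\ll M$. Let $\hat{\bf z}$ be the electron direction, ${\bf n}_1$ the direction of the $\ell^-$ or down-type quark from the $W^-$, and ${\bf n}_2$ that of the $\ell^+$ or down-type antiquark from the $W^+$. The photon makes angles $\theta_0,\theta_1,\theta_2$ with these directions. For massless fermions

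$${\bf b}_0=\frac{2\,\hat{\bf z}_\perp}{\sin^2\theta_0},\qquad{\bf b}_1=-\frac{\kappa_1+\cos\theta_1}{\sin^2\theta_1}\,{\bf n}_{1\perp},\qquad{\bf b}_2=\frac{\kappa_2+\cos\theta_2}{\sin^2\theta_2}\,{\bf n}_{2\perp},\tag{16}$$

where $\kappa_i=1$ for a leptonic decay and $\kappa_i=-1/3$ for a hadronic one. Equations (3) and (4) give

$${\cal N}_1=R\,{\bf b}_0^2+{\bf b}_1^2+{\bf b}_2^2+2\chi\,{\bf b}_1\cdot{\bf b}_2+2\xi\,{\bf b}_0\cdot({\bf b}_1+{\bf b}_2),\tag{17}$$

$$R=\frac{{\rm Im}\,g(E-\omega)}{{\rm Im}\,g(E)},\qquad\xi=\chi\;\frac{{\rm Im}\,[g(E)+g(E-\omega)]+\dfrac\omega\Gamma\,{\rm Re}\,[g(E)-g(E-\omega)]}{2\,{\rm Im}\,g(E)}.\tag{18}$$

The pattern of [1] is the limit $R=1$, $\xi=\chi$, reached for $E\gg\Gamma,\omega$.

The function $g$ is analytic in the upper half plane and grows more slowly than $|E|$. A once-subtracted dispersion relation therefore fixes $\xi$, like $R$, in terms of the leading-power line shape:

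$$\xi=\frac{\chi}{2\sigma(E)}\left[\sigma(E)+\sigma(E-\omega)+\frac{\omega^2}{\pi\Gamma}\,{\rm P}\!\!\int\frac{\sigma(E')\,dE'}{(E'-E)(E'-E+\omega)}\right].\tag{19}$$

To see the size of the effect, drop the Coulomb term in (6) and let $\Lambda\to\infty$. Then

$$\frac{dg}{dE}\propto\int_0^\infty dy\,y^{\beta-1}(y-E-i\Gamma)^{-1/2},$$

so that $g\propto-(-E-i\Gamma)^{1/2+\beta}$ up to a real constant. With $\beta=0.113$, equation (18) gives:

| $E/\Gamma$ | $\omega/\Gamma$ | $R$ | $\xi$ | $\chi$ |
|---|---|---|---|---|
| 0 | 1 | 0.70 | 0.58 | 0.50 |
| 0 | 2 | 0.56 | 0.40 | 0.20 |
| 1 | 1 | 0.67 | 0.50 | 0.50 |
| 1 | 2 | 0.47 | 0.30 | 0.20 |

For $\omega\gg\Gamma,|E|$ both $R$ and $\xi$ fall only as $\omega^{\beta-1/2}$, whereas $\chi$ falls as $\omega^{-2}$. After emitting such a photon the beams are far below threshold. The pair then exists only for a time of order $1/\omega$, so the first decay stays coherent with the production.

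The forward-backward asymmetry proposed in [1], for decays transverse to the beam, comes entirely from the last term of (17). It therefore measures $\xi$. At $E=0$ and $\omega=2\Gamma$, reading the tabulated $\xi$ as $\chi$ would overestimate the width by a factor of about 1.6.

The interference between the two decays behaves differently. It has $\epsilon=\epsilon'=0$, so $L$ cancels in (13). Its coefficient is exactly $\chi(\omega)$ for every beam energy in the threshold region, every potential and every cut $w$. It is therefore unaffected by initial-state radiation and by the beam energy spread. The reason is that it depends only on the interval between the two decays, during which a single $W$ decays exponentially.

We next isolate this term. The yield differences of [1] assume uncorrelated decay directions, which is the difficulty raised in [4].

At threshold only $e^-_Le^+_R$ contributes. The production vertex is the symmetrized product of the lepton current and $\hat{\bf z}$ [6], so the pair has the spin state $(|{-1},0\rangle+|0,{-1}\rangle)/\sqrt2$ along the beam. The decays project onto spin $-1$ along ${\bf n}_1$ and spin $+1$ along ${\bf n}_2$. Let $c_i$ and $s_i$ be the cosine and sine of the polar angle of ${\bf n}_i$, and let $\Phi$ be the relative azimuth of ${\bf n}_1$ and ${\bf n}_2$ about the beam. The amplitude is then proportional to $(1+c_1)s_2-e^{i\Phi}s_1(1-c_2)$. The angular distribution, normalized to unit isotropic average, is

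$$P=\frac98\,(1+c_1)(1-c_2)(1+c_1c_2-s_1s_2\cos\Phi).\tag{20}$$

This is not altered by soft photons, since $L(0,0)$ is independent of the decay angles.

The correlation in (20) is strong, but it contains no harmonic of $\Phi$ beyond the first. We therefore weight the photon yield of each event by a second harmonic:

$${\cal D}(\omega)=\left\langle U\,\omega\frac{dN_\gamma}{d\omega}\right\rangle_{\rm events},\qquad U=s_1^2s_2^2\cos2\Phi .\tag{21}$$

The weight is unchanged by ${\bf n}_i\to-{\bf n}_i$ and by $1\leftrightarrow2$, so only the two decay axes need be measured.

Every term of (17) except ${\bf b}_1\cdot{\bf b}_2$ involves at most one of the ${\bf n}_i$. After integration over the photon direction, with fermion masses regulating the collinear regions, such a term is independent of $\Phi$. It then drops out of (21), because $\int d\Phi\,P\cos2\Phi=0$. This removes $R$, $\xi$ and all the collinear logarithms.

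For the remaining term, let ${\bf n}$ be a unit vector. Then ${\bf n}_\perp/(1-\hat{\bf k}\cdot{\bf n})$ is minus the gradient on the unit sphere of

$$\ln(1-\hat{\bf k}\cdot{\bf n})={\rm const}-\sum_{l\ge1}\frac{2l+1}{l(l+1)}P_l(\hat{\bf k}\cdot{\bf n}).$$

Integrating by parts, and writing $\cos\Theta_{12}={\bf n}_1\cdot{\bf n}_2$, we have

$$\int\frac{d\Omega}{4\pi}\,{\bf b}_1\cdot{\bf b}_2=-\sum_{l\ge1}\frac{2l+1}{l(l+1)}\,a_l\,P_l(\cos\Theta_{12}),\tag{22}$$

with $a_l=1$ for even $l$ and $a_l=\kappa_1\kappa_2$ for odd $l$. For two leptonic decays the sum is $1+\ln[(1-\cos\Theta_{12})/2]$, as in [1,2].

We thus need the isotropic averages $\lambda_l$ of $PU\,P_l(\cos\Theta_{12})$. Write $PU=\frac98\sum_{m=1}^3p_m\cos m\Phi$, where

$$p_2=(1+c_1)(1-c_2)(1+c_1c_2)\,s_1^2s_2^2,\qquad p_1=p_3=-\tfrac12(1+c_1)(1-c_2)\,s_1^3s_2^3 .$$

The addition theorem gives $\lambda_l=\frac98\sum_mI_{lm}$, with

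$$I_{lm}=\frac{(l-m)!}{(l+m)!}\int\frac{dc_1\,dc_2}4\;p_m\,P_l^m(c_1)\,P_l^m(c_2).$$

Only $l\le4$ contributes, because $PU$ is a polynomial of degree four in each ${\bf n}_i$. The integrals are:

| $l$ | $I_{l1}$ | $I_{l2}$ | $I_{l3}$ | $\lambda_l$ |
|---|---|---|---|---|
| 1 | $-16/225$ | | | $-2/25$ |
| 2 | $16/3675$ | $128/1225$ | | $6/49$ |
| 3 | $-8/3675$ | $0$ | $-8/245$ | $-48/1225$ |
| 4 | $8/19845$ | $-32/19845$ | $8/2835$ | $4/2205$ |

With the weights $(2l+1)/l(l+1)$, the even $\lambda_l$ sum to $18/175$ and the odd ones to $-25/175$. Hence

$$\boxed{\;{\cal D}(\omega)=\frac{2\alpha}\pi\;\frac{25\,\kappa_1\kappa_2-18}{175}\;\frac{\Gamma^2}{\Gamma^2+\omega^2}\;}\tag{23}$$

The coefficient of $(\alpha/\pi)\chi$ is $2/25$, $-158/525$ and $-274/1575$ in the leptonic, semileptonic and hadronic channels respectively. At leading power, (23) holds across the threshold region with no soft-photon or Coulomb correction at any order. Cuts on the polar angles of the fermions or the photon change only the constant in front. The width is then fixed by the shape of ${\cal D}(\omega)$ alone.

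Our last example concerns two photons, at any $W$ velocity. For one photon with $\Gamma\ll\omega\ll E$ the interference vanishes. Take instead two photons $k,k'$ in this range, with $d_i=u_i\cdot(k-k')$ of order $\Gamma$. In (3) the assignments which exchange the two photons between two stages keep both $\Delta_i$ of order $\Gamma$. All other off-diagonal assignments are suppressed by at least $\Gamma/\omega$. Writing $\beta_{rr'}={\bf b}_r(k)\cdot{\bf b}_{r'}(k)$, and $\beta'_{rr'}$ for the same product at $k'$, we find

$$\begin{aligned}{\cal N}_2(k,k')-{\cal N}_1(k)\,{\cal N}_1(k')\;\to\;&2\chi(d_1)\,\beta_{01}\beta'_{01}+2\chi(d_2)\,\beta_{02}\beta'_{02}\\&+2\chi(d_1)\chi(d_2)\Big(1+\frac{d_1d_2}{\Gamma^2}\Big)\beta_{12}\beta'_{12}.\end{aligned}\tag{24}$$

The one-photon profile functions of [1,3] reappear with $k$ replaced by $k-k'$. Photons much harder than $\Gamma$ thus remain sensitive to the width, through an intensity correlation of the Hanbury Brown-Twiss type [13]. Fadin, Khoze and Martin [7] noted that multiple exchange restricts only the net energy transferred to a decay. Equation (24) is the corresponding observable correlation.

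## 3 Concluding Remarks

Equations (3) and (4) give every inclusive soft-photon distribution in $W$ pair production, through threshold and to all orders in the soft and Coulomb couplings. Near threshold, the initial-state term and the initial-final interference differ from the pattern of [1] by amounts of order one, which are fixed by the line shape. The interference between the decays is unchanged, and the moment (21) isolates it despite the spin correlations.

These are leading-power results, and we have not computed the power corrections. Without a cut on the $W$ momentum, non-resonant terms of relative order $\sqrt{\Gamma/M}$ enter at threshold [6]. The tabulated $R$ and $\xi$ are therefore illustrations and not precision predictions. A cut $|{\bf p}|\ll M$ suppresses these terms and is covered by (13), up to an $O(\alpha)$ rescattering correction to the momentum distribution of the kind studied for top quarks in [14]. Velocity corrections will also give $U$ a small mean value, which should be subtracted in (21) so that it does not multiply the large uncorrelated yield. The precision attainable on $\Gamma$ depends on these corrections and on statistics, and needs a separate study.

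In the derivation of (11) we did not use the abelian nature of the field. For a colour-singlet top pair there is no initial-state colour current, so the analogue of (10) would give a gluon pattern independent of the beam energy and of toponium binding. This suggests that the profile function used in width-aware parton showers [15] remains valid in the bound-state region.
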